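\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ord}{ord}

\title[Foliations with a quasi-homogeneous component]{Foliations on projective spaces with a quasi-homogeneous component}
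\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic foliations on $\PP^n$, of any codimension and of dimension at least three, whose non-Kupka set has a connected component made of quasi-homogeneous singularities. We prove that this component is a complete intersection and that the foliation is the pull-back of a foliation by curves on a weighted projective space, unless the leaves are algebraic and three-dimensional. The exception does occur. In dimension at least four, this gives the complete list of the irreducible components of the space of foliations which contain such foliations. These results come from a theorem on foliations which are locally cones along a compact submanifold. We also show that the nilpotent part in Lins Neto's normal form of a quasi-homogeneous singularity always vanishes.
\end{abstract}

\maketitle
\tableofcontents

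\section{Introduction}

Let $\mathscr{F}_k(d,n)$ be the space of holomorphic foliations on $\PP^n$ of dimension $k$, codimension $q=n-k$ and degree $d$. Many irreducible components of these spaces have been found in the following way. One starts with an explicit family, detects in it a singularity which persists under deformation, and proves that nearby foliations stay in the family. The converse problem is to recognize an \emph{arbitrary} foliation from such a singularity. The model here is the theorem on Kupka components, due to Cerveau and Lins Neto \cite{CLN}, Calvo-Andrade \cite{CA} and Brunella \cite{Br}. It says that a compact component of the Kupka set of a codimension one foliation on $\PP^n$, $n\geq3$, is a complete intersection, and that the foliation has a rational first integral. Lins Neto \cite{LN3} extended it to foliations of codimension one which are locally a product along a codimension two component of the singular set.

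Another persistent type is that of the quasi-homogeneous singularities. They are behind the pull-back components \cite{CLE,CSLN} and the components associated to the affine Lie algebra, which were introduced in \cite{CCGL}, and extended to higher codimension and classified in the generalized Kupka case by da Costa \cite{dC}. In this paper we solve the converse problem for these singularities when $k\geq4$, and when $k=3$ and the general leaf is not algebraic.

Put $r=q+2$ and $\nu=dx_1\wedge\cdots\wedge dx_r$. Let $\omega$ be a germ of integrable $q$-form on $(\CC^r,0)$ with $\omega(0)=0$, and define the vector field $Y=\rot(\omega)$ by $d\omega=i_Y\nu$. The origin is a \emph{quasi-homogeneous singularity} of $\omega$ if it is an isolated zero of $Y$ and $DY(0)$ is nilpotent.

\begin{definition}
Let $\cF$ be a foliation of codimension $q$ on $\PP^n$. A point is \emph{quasi-homogeneous} if a local $q$-form defining $\cF$ has a quasi-homogeneous singularity there after restriction to some germ of submanifold of dimension $q+2$. A \emph{quasi-homogeneous component} of $\cF$ is a compact connected component of the set of these points.
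\end{definition}

By Lemma \ref{product}, such a component is a submanifold of dimension $k-2$, and it is a connected component of the non-Kupka set $\{\omega=d\omega=0\}$.

Here is the basic example. Let $\fP=(p_1,\ldots,p_r)$ be positive integers with greatest common divisor $1$, and let
\[
S=p_1x_1\frac{\partial}{\partial x_1}+\cdots+p_rx_r\frac{\partial}{\partial x_r}.
\]
For an integer $\lambda>0$, denote by $W(\fP,\lambda)$ the set of polynomial vector fields $Y$ on $\CC^r$ which have zero divergence, vanish only at the origin and satisfy $[S,Y]=\lambda Y$. It is a Zariski open subset, possibly empty, of a vector space. The form $\omega_Y=i_Si_Y\nu$ defines a foliation by curves on the weighted projective space $\PP(\fP)$. Let $f=(f_1,\ldots,f_r)$ be homogeneous polynomials on $\CC^{n+1}$, of degrees $mp_1,\ldots,mp_r$, which define a smooth complete intersection $Q\subset\PP^n$. If $k\geq3$, then $f^*\omega_Y$ defines a foliation of degree
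\begin{equation}\label{degree}
d=m(\lambda+p_1+\cdots+p_r)-q-1
\end{equation}
having $Q$ as a quasi-homogeneous component. We denote by $\mathcal{P}(\fP,\lambda,m)\subset\mathscr{F}_k(d,n)$ the set of these foliations.

\begin{thmA}
Let $\cF$ be a foliation of dimension $k\geq3$ on $\PP^n$ with a quasi-homogeneous component $Q$. If $k=3$, assume that the general leaf of $\cF$ is not algebraic. Then there are $\fP$, $\lambda$, $m$, a vector field $Y\in W(\fP,\lambda)$ and homogeneous polynomials $f_i$ of degrees $mp_i$ such that $Q$ is the complete intersection $\{f_1=\cdots=f_r=0\}$ and $\cF$ is defined by $f^*\omega_Y$.
\end{thmA}

Nothing is assumed about the degree, the codimension or the other singularities of $\cF$. The condition for $k=3$ is needed. Indeed, for odd $n\geq5$ the rational normal curve is a quasi-homogeneous component of the foliation by orbits of $\mathrm{PGL}(2,\CC)$ (Example \ref{rnc}).

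\begin{thmB}
Let $k\geq4$. The irreducible components of $\mathscr{F}_k(d,n)$ which contain a foliation with a quasi-homogeneous component are exactly the closures of the non-empty sets $\mathcal{P}(\fP,\lambda,m)$ satisfying \eqref{degree}.

For $k=3$, those which contain a foliation with a quasi-homogeneous component and non-algebraic general leaf are exactly the closures of the sets $\mathcal{P}(\fP,\lambda,m)$ which satisfy \eqref{degree} and contain a foliation with non-algebraic general leaf.
\end{thmB}

For the stability of pull-backs of this kind, see \cite{CLE,CSLN} when the weights are equal and \cite{GMQV} when $q=1$. The point of Theorem B is that the list is complete.

Theorem A is a case of a result in which the transversal singularity may be much more degenerate. Let now $r>q$ be arbitrary. A \emph{cone} is a foliation $\cG$ of codimension $q$ on $\CC^r$ obtained by pulling back a foliation $\bG$ on $\PP(\fP)$. Let $G$ be the group of automorphisms of $\CC^r$ which preserve $S$ and $\cG$. It contains the group $\CC^*$ generated by $S$. We call $\cG$ \emph{asymmetric} if
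\begin{enumerate}[(i)]
\item $G/\CC^*$ is finite;
\item no vector field $X\neq0$ with $[S,X]=jX$, $j<0$, is tangent to $\cG$.
\end{enumerate}
For instance, the cone over any foliation on $\PP^{r-1}$ with finite automorphism group is asymmetric. Recall that $\bG$ is \emph{purely transcendental} if no algebraic subvariety of positive dimension through a very general point is tangent to it.

\begin{definition}
A compact connected submanifold $Q\subset\PP^n$ of codimension $r$ is a \emph{conical component of type $\cG$} of $\cF$ if, near each of its points, there is a holomorphic submersion $u$ to $\CC^r$ with $Q=u^{-1}(0)$ and $\cF=u^*\cG$.
\end{definition}

\begin{thmC}
Let $\cF$ be a foliation on $\PP^n$ with a conical component $Q$ of asymmetric type $\cG$. Assume that either $\dim Q\geq2$, or $\dim Q=1$ and $\bG$ is purely transcendental. Then there are $m\geq1$ and homogeneous polynomials $f_i$ of degrees $mp_i$ such that $Q=\{f_1=\cdots=f_r=0\}$ as a scheme, and $\cF$ is the pull-back of $\bG$ by $(f_1:\cdots:f_r)\colon\PP^n\dashrightarrow\PP(\fP)$.
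\end{thmC}

To pass from Theorem C to Theorem A we need a local result. The normal form of \cite{LN2} describes a quasi-homogeneous singularity by two vector fields $S+N$ and $Y$, where $N$ is nilpotent. The term $N$ is absent for $r=3$ \cite{LN1}. We show that it is always absent.

\begin{thmD}
Every quasi-homogeneous singularity on $(\CC^r,0)$, $r\geq3$, is defined in suitable coordinates by $\omega_Y$, for some $\fP$, $\lambda$ and $Y\in W(\fP,\lambda)$. For every such $Y$, the cone defined by $\omega_Y$ is asymmetric.
\end{thmD}

The proof of Theorem C glues the local submersions, order by order, into a formal map to $\PP(\fP)$. A theorem of Hironaka and Matsumura then makes this map rational. When $\dim Q\geq2$, the obstructions to gluing vanish by Kodaira's theorem. When $Q$ is a curve, they lie in vector spaces whose dimensions are unbounded. The main step is to show that a non-zero obstruction produces algebraic subvarieties inside the leaves.

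That step follows the algebraicity criteria of Hartshorne \cite{Ha}, Bost \cite{Bo}, Bogomolov--McQuillan \cite{BM} and Campana--P\u{a}un \cite{CP}. Our normal bundle is only nef, and the missing positivity is supplied by the obstruction itself. The underlying observation, that a non-split extension of an ample bundle by a trivial line bundle is ample, is due to Gieseker \cite{Gi}.

\begin{remark}
We do not treat $k=2$, where quasi-homogeneous points are isolated. Nor do we treat the generalized Kupka singularities with $DY(0)$ not nilpotent.
\end{remark}

Section 2 fixes notation and recalls two theorems from algebraic geometry. Section 3 contains the local study and the proof of Theorem D. The algebraicity criterion is proved in Section 4, and Theorem C in Section 5. In Section 6 we deduce Theorems A and B and give examples.

\section{Preliminaries}

\subsection{Weights and cones}
For $c\in\CC^*$ we write $c\cdot x=(c^{p_1}x_1,\ldots,c^{p_r}x_r)$. A function, form or vector field has \emph{weight} $j$ if the Lie derivative $L_S$ multiplies it by $j$. Let $R_j$ be the space of polynomials of weight $j$. A polynomial map $g=(g_1,\ldots,g_r)$ is \emph{graded} if $g_i\in R_{p_i}$ for all $i$. The automorphisms which preserve $S$ are the graded ones, and they form a linear algebraic group.

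A cone $\cG$ is defined by a polynomial $q$-form $\omega$ of some weight $w$, with $i_S\omega=0$ and with zero set of codimension at least two. For every map $u$ to $\CC^r$ and every invertible function $c$ we have
\begin{equation}\label{scaling}
(c\cdot u)^*\omega=c^{w}\,u^*\omega .
\end{equation}
Let $T_j$ be the space of vector fields of weight $j$ tangent to $\cG$. If $\cG$ is asymmetric, then $T_j=0$ for $j<0$ and $T_0=\CC S$.

\begin{lemma}\label{aut}
Let $\cG$ be an asymmetric cone and let $\varphi$ be a formal automorphism of $(\CC^r,0)$ which preserves $\cG$.
\begin{enumerate}[(a)]
\item There is $g\in G$ such that each $\varphi_i-g_i$ has only terms of weight greater than $p_i$.
\item Suppose that $\varphi_i=x_i+\xi(x_i)$ up to terms of weight greater than $p_i+j$, where $\xi$ is a vector field of weight $j>0$. Then $\xi\in T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $S'=\varphi^*S$ is tangent to $\cG$, so it is the sum of some $cS$ and of terms of positive weight. Comparing traces of linear parts gives $c=1$. Since $S'(\varphi_i)=p_i\varphi_i$, the term $g_i$ of lowest weight in $\varphi_i$ has weight $p_i$. The same holds for $\varphi^{-1}$, so $g$ is invertible. The terms of lowest weight in $\varphi^*\omega=h\omega$, where $h$ is a unit, show that $g\in G$.

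(b) The terms of weight at most $w+j$ in $\varphi^*\omega=h\omega$ give $L_\xi\omega=h_j\omega$, with $h_j\in R_j$. Hence $0=i_SL_\xi\omega=i_{[S,\xi]}\omega=j\,i_\xi\omega$.
\end{proof}

\subsection{Two results from algebraic geometry}

\begin{thm}[Hironaka--Matsumura \cite{HM}]\label{hm}
Let $Q\subset\PP^n$ be a connected closed subvariety of positive dimension. Every formal rational function on the completion of $\PP^n$ along $Q$ is a rational function on $\PP^n$.
\end{thm}

We apply this to quotients of two sections of a line bundle on the completion. By GAGA on the infinitesimal neighbourhoods of $Q$, the bundle and the sections may be given in the analytic topology.

\begin{thm}[Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}]\label{bdpp}
Let $\cL$ be a line bundle on a projective manifold $B$ of dimension $a$. If $\cL$ is not pseudo-effective, there are a birational morphism $\mu\colon B'\to B$ from a projective manifold and very ample divisors $H_1,\ldots,H_{a-1}$ on $B'$ with $\mu^*\cL\cdot H_1\cdots H_{a-1}<0$.
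\end{thm}

\section{Quasi-homogeneous singularities}

We use the following results of Lins Neto \cite{LN2}, which are also recalled in \cite[Section 3]{dC}.

\begin{thm}\label{ln}
Let $\omega$ have a quasi-homogeneous singularity at $0\in\CC^r$, $r\geq3$.
\begin{enumerate}[(a)]
\item In suitable holomorphic coordinates, $\omega$ is a constant multiple of $i_{S+N}\,i_Y\nu$. Here $S$ is diagonal with positive integer weights $\fP$, the fields $Y=\rot(\omega)$ and $N$ are polynomial, $DN(0)$ is nilpotent, and
\[
[S,N]=0,\qquad[N,Y]=0,\qquad[S,Y]=\lambda Y
\]
for an integer $\lambda>0$. We normalize $\gcd(\fP)=1$ and call $(\fP,\lambda)$ the type of the singularity.
\item In a holomorphic family of integrable forms through $\omega$, every nearby member has a unique quasi-homogeneous singularity near $0$. It depends holomorphically on the parameter and has the same type.
\end{enumerate}
\end{thm}

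\begin{lemma}\label{finite}
Let $Y$ be a vector field of weight $\lambda>0$ with an isolated zero at the origin. The group $H$ of graded automorphisms which preserve $Y$ is finite.
\end{lemma}

\begin{proof}
By quasi-homogeneity, $Y=\sum Y_i\,\partial/\partial x_i$ vanishes only at the origin. Put $\|x\|=\max_i|x_i|^{1/p_i}$ and, for a graded map $g$, put $|g|=\max_{\|x\|\leq1}\|g(x)\|$. The graded maps with $|g|=1$ form a compact set. An element $g\in H$ satisfies $Y(g_i)=Y_i\circ g$. Writing $g=\rho\cdot h$ with $\rho=|g|$, we get $|h|=1$ and
\[
Y(h_i)=\rho^{\lambda}\;Y_i\circ h .
\]
If $\rho$ were unbounded on $H$, a limit of such maps would satisfy $|h|=1$ and $Y_i\circ h=0$ for all $i$. The second condition forces $h=0$, a contradiction. So $H$ is a bounded constructible subset of a complex vector space, and therefore it is finite.
\end{proof}

\begin{proof}[Proof of Theorem D]
In Theorem \ref{ln} (a) the field $N$ has weight zero and commutes with $Y$. Its flow lies in the finite group $H$, so $N=0$. The divergence of $Y$ vanishes because $i_Y\nu$ is closed. This proves the first assertion.

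Now let $Y\in W(\fP,\lambda)$. Cartan's formula gives
\begin{equation}\label{rot}
d\omega_Y=(\lambda+p_1+\cdots+p_r)\,i_Y\nu .
\end{equation}
Suppose that $\omega_Y$ vanishes on a hypersurface, which is necessarily invariant under $S$. Then $Y=aS$ on it, with $a$ regular outside the origin. As $r\geq3$, the function $a$ extends to the origin, where it vanishes because its weight is $\lambda>0$. So $Y$ has a non-isolated zero, which is false. Thus $\omega_Y$ vanishes in codimension at least two.

It follows that every polynomial vector field tangent to the cone is a combination of $S$ and $Y$ with polynomial coefficients. This gives (ii). It also follows that each $g\in G$ multiplies $\omega_Y$ by a constant, and then by \eqref{rot} it multiplies $Y$ by a constant. Since $\lambda\neq0$, we obtain $G=\CC^*H$. This gives (i).
\end{proof}

The next lemma goes back to Camacho and Lins Neto \cite{CaLN} in codimension one.

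\begin{lemma}\label{product}
Let $\omega$ be a germ of integrable $q$-form on $(\CC^r\times\CC^e,0)$, $r=q+2$, whose restriction $\omega_0$ to $\CC^r\times\{0\}$ has a quasi-homogeneous singularity. Then $\omega=u^*\omega_0$ for a holomorphic retraction $u$ onto $\CC^r\times\{0\}$.
\end{lemma}

\begin{proof}
Let $(x,t)$ be the coordinates. Up to terms containing two factors $dt_l$, write
\[
d\omega=i_Y\nu+\sum_l dt_l\wedge\kappa_l,
\]
where $Y=\sum Y_i(x,t)\,\partial/\partial x_i$ and the $\kappa_l$ are $q$-forms in the $dx_i$. At a general point $d\omega=\theta\wedge\omega$ is decomposable. Its kernel there has dimension $e+1$, lies in the kernel of $\omega$, and meets the $x$-directions in the line spanned by $Y$. So it contains a vector $\partial/\partial t_1-v$, with $v$ in the $x$-directions. Then $\kappa_1=i_vi_Y\nu$ at that point, and therefore $i_Y\kappa_1=0$ identically.

The $Y_i$ form a regular sequence and $q\geq1$. By exactness of the Koszul complex, $\kappa_1=i_{v'}i_Y\nu$ for a holomorphic field $v'$ in the $x$-directions. At general points $v'-v$ is proportional to $Y$. Hence $X=\partial/\partial t_1-v'$ satisfies $i_Xd\omega=0$ and $i_X\omega=0$. Thus $\omega$ is the pull-back, along the orbits of $X$, of its restriction to $\{t_1=0\}$. We conclude by induction on $e$.
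\end{proof}

In particular, near a quasi-homogeneous point the non-Kupka set is the submanifold $u^{-1}(0)$, and all of its points are quasi-homogeneous with the same transversal germ.

\section{An algebraicity criterion}

In this section $C$ is a smooth connected projective curve and $M$ is a line bundle of positive degree on $C$.

\subsection{Towers of affine bundles}
Let $A=\bigoplus_{b\geq0}A_b$ be a sheaf of graded $\cO_C$-algebras and let $(\psi_{\beta\alpha})$ be a $1$-cocycle with values in $A_w$, $w\geq1$. We obtain a new sheaf of graded algebras $A[z]$ by adjoining local variables $z_\alpha$ of degree $w$, glued by $z_\beta=z_\alpha+\psi_{\beta\alpha}$. We call this step \emph{non-split} if $[\psi]\neq0$ in $H^1(C,A_w)$.

A \emph{non-split tower} is an algebra obtained from $\bigoplus_bM^{-b}$ by finitely many non-split steps. By GAGA it is algebraic, and it is locally a polynomial ring over $\cO_C$. If there are $i$ steps, then $A_b$ has a filtration whose quotients are at most $(b+1)^i$ line bundles of the form $M^{-a}$, $a\geq0$.

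\begin{lemma}\label{negative}
For every non-split tower $A$ there is a constant $c>0$ such that, for every line bundle $D$ on $C$,
\[
H^0(C,A_b\otimes D)\neq0\quad\Longrightarrow\quad b\leq c\,(1+\deg D).
\]
\end{lemma}

\begin{proof}
The left-hand side implies $\deg D\geq0$. The lemma is clear for $\bigoplus M^{-b}$. We assume it for $A$, with constant $c$, and prove it for a non-split step $A'=A[z]$ with class $[\psi]\in H^1(C,A_w)$.

\smallskip
\emph{Step 1: a smooth model.} Let $P=\mathrm{Proj}_C\,A$, and choose $N\geq1$ such that $\cO_P(N)$ is a relatively very ample line bundle. Let $s$ be a non-zero rational section of $M^{-1}\subset A_1$. Then $s^N$ is a rational section of $\cO_P(N)$. Extract $N$-th roots of finitely many local equations of its divisor, and resolve singularities. We get a projective manifold $B$, a generically finite surjection $\rho\colon B\to P$ of some degree $\delta$, and a line bundle $\cL$ with a rational section $\sigma$, such that
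\[
\cL^N=\rho^*\cO_P(N),\qquad\sigma^N=\rho^*s^N .
\]
Let $\pi\colon B\to C$ be the projection and let $F$ be the class of a fibre. The rule $a\mapsto(a/s^b)\sigma^b$ defines inclusions $A_b\subset\pi_*\cL^b$ compatible with products.

Conversely, let $h\sigma^b$, with $h\in\CC(B)$, be a section of $\cL^b$ over the preimage of an affine open set $U\subset C$. Its $N$-th power is a section of $\rho^*\cO_P(bN)$, so $hs^b$ is integral over $A(U)$. This ring is normal. Taking trace and norm from $\CC(B)$ to $\CC(P)$, we find
\[
\mathrm{Tr}(h)\,s^b\in A_b(U),\qquad\mathrm{Nm}(h)\,s^{\delta b}\in A_{\delta b}(U).
\]
The trace shows that $A_w$ is a direct summand of $\pi_*\cL^w$. So the image of $[\psi]$ in $H^1(B,\cL^w)$ is not zero.

\smallskip
\emph{Step 2: $\cL$ is not pseudo-effective.} The class $\cL+tF$ is big for $t\gg0$. If $\cL$ were pseudo-effective, then $\cL+\epsilon F$ would be big for every rational $\epsilon>0$. We would have non-zero sections of $\cL^b\otimes\pi^*D$, with $\deg D=\epsilon b$ and $b$ arbitrarily large. Their norms would give $\delta b\leq c(1+\delta\epsilon b)$. This is false for $\epsilon<1/c$ and large $b$.

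\smallskip
\emph{Step 3: restriction to curves.} Step 1 remains valid on any higher smooth birational model of $B$. By Theorem \ref{bdpp} we may therefore assume that $\cL\cdot H_1\cdots H_{a-1}<0$, where $a=\dim B$ and the $H_l$ are very ample. Fix $m\gg0$ and let $C'$ be a smooth complete intersection of members of $|mH_1|,\ldots,|mH_{a-1}|$. If $a=1$, take $C'=B$. By the Koszul resolution, Serre duality and Serre vanishing, the restriction $H^1(B,\cL^w)\to H^1(C',\cL^w)$ is injective.

Let $0\to\cL^w\to E\to\cO_B\to0$ be the extension with class $[\psi]$. It does not split on $C'$. A line subbundle of $E|_{C'}$ is either $\cL^w|_{C'}$, or maps to $\cO_{C'}$ by a non-zero map which is not an isomorphism. In both cases its degree is at most $-1$. Also $\deg E|_{C'}\leq-1$. Hence the maximal slope of $E|_{C'}$ is at most $-1/2$. In characteristic zero this gives
\[
\mu_{\max}\big(\mathrm{Sym}^lE|_{C'}\big)\leq-l/2\qquad(l\geq0).
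\]

Put $l=\lfloor b/w\rfloor$. A local section of $A'_b$ is a polynomial of degree at most $l$ in $z$, so
\[
A'_b\subset\pi_*\big(\mathrm{Sym}^lE\otimes\cL^{b-lw}\big).
\]
A non-zero section of $A'_b\otimes D$ remains non-zero on a general $C'$. Since $\cL\cdot C'<0$, we obtain $l/2\leq(F\cdot C')\deg D$. As $b<w(l+1)$ and $F\cdot C'$ is a constant, the lemma holds for $A'$.
\end{proof}

\subsection{Formal submanifolds}

\begin{prop}\label{criterion}
Let $\mathfrak{L}$ be a formal manifold along $C$, with charts $(t,s,z_1,\ldots,z_e)$ in which $C=\{s=z=0\}$. Assume that $\{s=0\}$ is a well-defined divisor, whose normal bundle restricts to $M$ on $C$. Assume also that, for some $j\geq1$, the changes of charts satisfy
\[
z_\beta\equiv z_\alpha+s_\alpha^j\,\theta_{\beta\alpha}(t)\pmod{(s^{j+1},\,s^jz_1,\ldots,s^jz_e)},
\]
where the class of $\theta$ in $H^1(C,M^{-j})^{\oplus e}$ is not zero.

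Then there are an integer $i\geq1$ and a formal submanifold $\mathfrak{V}$, with $C\subset\mathfrak{V}\subset\mathfrak{L}$, such that:
\begin{enumerate}[(a)]
\item after renumbering the $z_l$, the functions $t,s,z_1,\ldots,z_i$ are local coordinates on $\mathfrak{V}$;
\item the image of any morphism $\mathfrak{V}\to\PP^n$ lies in an irreducible algebraic variety of dimension at most $i+2$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $\mathfrak{V}$ in stages. At each stage there are integers $i\geq0$ and $w\geq j$, and the variables carry degrees. The degree of $s$ is $1$. The variables $z_1,\ldots,z_i$ have positive degrees at most $w$, which will not change afterwards. The variables $z_{i+1},\ldots,z_e$ have degree $w$. We require that, for every $l$,
\begin{equation}\label{stage}
z_{l,\beta}=z_{l,\alpha}+\psi_{l,\beta\alpha}+(\text{terms of degree}>\deg z_l),
\end{equation}
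where $\psi_l$ is a homogeneous polynomial of degree $\deg z_l$ in $s$ and the $z_{l'}$ with $l'\leq\min(l-1,i)$. Its coefficients are functions of $t$. These leading terms glue the rings $\cO_C[s,z_1,\ldots,z_i]$ into an algebra $A$, and we require that $A$ be a non-split tower. The hypothesis gives the initial stage, with $i=0$ and $w=j$.

For $l>i$, the $\psi_{l,\beta\alpha}$ form a cocycle with values in $A_w$. There are two cases.

If one of these cocycles has a non-zero class, renumber so that it is $\psi_{i+1}$, and replace $i$ by $i+1$. This adds a non-split step to $A$. It happens at the initial stage.

If all the classes vanish, subtract local sections of $A_w$ from the $z_{l,\alpha}$, $l>i$, so that $\psi_l=0$ for $l>i$. Then give these variables degree $w+1$. A monomial of old degree greater than $w$ which contains one of them has new degree at least $w+2$. Hence \eqref{stage} holds with $w+1$ in place of $w$, and with the same $A$.

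If $i$ reaches $e$, put $\mathfrak{V}=\mathfrak{L}$. Otherwise $i$ is eventually constant and $w\to\infty$. The changes of coordinates then converge formally. In the limit, for $l>i$, the restriction of $z_{l,\beta}$ to $\{z_{i+1,\alpha}=\cdots=z_{e,\alpha}=0\}$ has only terms of degree greater than $w$, for every $w$. So it is zero, and the equations $z_{i+1}=\cdots=z_e=0$ define a formal submanifold $\mathfrak{V}$ satisfying (a).

In either case the degrees define a separated filtration of $\cO_{\mathfrak{V}}$ whose graded algebra is $A$. Given a morphism to $\PP^n$, let $L$ be the pull-back of $\cO(1)$, and let $\ell=\deg L|_C$. A non-zero section of $L^m$ has a non-zero leading term in some $H^0(C,A_b\otimes L^m|_C)$. By Lemma \ref{negative},
\[
h^0(\mathfrak{V},L^m)\leq\sum_{b\leq c(1+m\ell)}(b+1)^i\,(m\ell+1)=O(m^{i+2}).
\]
The homogeneous polynomials vanishing on $\mathfrak{V}$ generate a prime ideal. The Hilbert function of the corresponding variety is $O(m^{i+2})$, which proves (b).
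\end{proof}

\section{Conical components}

Throughout this section $Q$ is a conical component of $\cF$, of positive dimension and of asymmetric type $\cG$. Let $\omega$ be the form defining $\cG$, and let $\widehat{\cO}$ be the completion along $Q$ of the sheaf of holomorphic functions on $\PP^n$.

\subsection{The obstructions}
Cover $Q$ by small open sets with submersions $u_\alpha$ as in the definition. Complete each $u_\alpha$ to a coordinate system $(t_\alpha,u_\alpha)$, where the $t_\alpha$ are rational functions. By Lemma \ref{aut} (a), applied to the slices $t_\alpha=\text{constant}$, we have $u_\beta=g_{\beta\alpha}(t_\alpha)(u_\alpha)$ up to terms of higher weight. Here $(g_{\beta\alpha})$ is a holomorphic cocycle with values in $G$. In particular, the ideal $J_l\subset\widehat{\cO}$ generated by the monomials in $u_\alpha$ of weight at least $l$ does not depend on $\alpha$.

Since $G/\CC^*$ is finite, there is a connected finite \'etale cover $Q'\to Q$ on which the image of the cocycle in $G/\CC^*$ is trivial. We pull back $\widehat{\cO}$ and the charts to $Q'$. After composing the $u_\alpha$ with elements of $G$, we may assume that $g_{\beta\alpha}$ has values in $\CC^*$. It defines a line bundle $M$ on $Q'$ such that
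\[
J_l/J_{l+1}=R_l\otimes M^{-l}.
\]
The bundle $M^{p_1+\cdots+p_r}$ is the pull-back of the determinant of the normal bundle of $Q$ in $\PP^n$. Hence $M$ is ample.

From now on we allow formal charts. These are $r$-tuples $u_\alpha$ of sections of $\widehat{\cO}$ which generate the ideal of $Q$ and for which $u_\alpha^*\omega$ defines $\cF$. We say that the charts \emph{agree to order $j$} if there are units $c_{\beta\alpha}$ of $\widehat{\cO}$ with
\[
c_{\beta\alpha}^{-p_i}u_{\beta,i}-u_{\alpha,i}\in J_{p_i+j},\qquad i=1,\ldots,r.
\]
Our initial charts agree to order $1$.

Suppose that the charts agree to order $j\geq1$. Modulo $J_{p_i+j+1}$, the differences above are the components of a vector field $\xi_{\beta\alpha}$ of weight $j$ in $u_\alpha$, with coefficients depending on $t_\alpha$. By \eqref{scaling} and Lemma \ref{aut} (b), $\xi_{\beta\alpha}$ has values in $T_j$.

On a triple intersection put $c=c_{\gamma\beta}c_{\beta\alpha}/c_{\gamma\alpha}$. Then $(c^{p_i}-1)u_{\alpha,i}\in J_{p_i+j}$ for all $i$. Since $\gcd(\fP)=1$, this gives $c\in1+J_j$. Comparing the next terms, we find
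\[
\xi_{\gamma\alpha}=\xi_{\beta\alpha}+g_{\beta\alpha}^{\,j}\,\xi_{\gamma\beta}+hS,
\]
where $h$ is the class of $c-1$ in $J_j/J_{j+1}$. So the $\xi_{\beta\alpha}$ define a class
\[
\Theta_j\in H^1(Q',M^{-j})\otimes(T_j/R_jS).
\]

Assume that $\Theta_j=0$. Then $\xi_{\beta\alpha}\equiv\xi_\alpha-g_{\beta\alpha}^{\,j}\xi_\beta$ modulo $R_jS$, for holomorphic functions $\xi_\alpha$ with values in $T_j$. Regard $\xi_\alpha$ as a vector field in the coordinates $(t_\alpha,u_\alpha)$. It is tangent to $\cF$, so the $\exp(\xi_\alpha)u_\alpha$ are again formal charts. After multiplying $c_{\beta\alpha}$ by elements of $1+J_j$, the new charts agree to order $j+1$.

If this can be done for every $j$, the process converges to formal charts with
\begin{equation}\label{glued}
u_\beta=c_{\beta\alpha}\cdot u_\alpha .
\end{equation}

\begin{prop}\label{obstruction}
Suppose that the process meets a class $\Theta_j\neq0$. Then $\dim Q=1$, and through a general point of $\PP(\fP)$ there is an algebraic subvariety of positive dimension tangent to $\bG$. If moreover $\bG$ has dimension one, the general leaf of $\cF$ is algebraic.
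\end{prop}

\begin{proof}
If $\dim Q\geq2$, then $H^1(Q',M^{-j})=0$ by Kodaira's vanishing theorem. So $C=Q'$ is a curve.

Choose monomial coordinates $(s,y_1,\ldots,y_{r-1})$ on the torus $(\CC^*)^r$, with $s$ of weight $1$ and the $y_l$ of weight $0$. Then $y$ is a coordinate system on the torus of $\PP(\fP)$, and each $x_i$ is $s^{p_i}$ times a monomial in $y$. For $\xi\in T_j$ we have $\xi(y)=s^j\bar\xi(y)$, where $\bar\xi$ is a vector field tangent to $\bG$. The kernel of $\xi\mapsto\bar\xi$ is $R_jS$. Therefore, for $y_0$ in a non-empty Zariski open set of regular points of $\bG$, evaluation gives a non-zero class
\[
\Theta_j(y_0)\in H^1(C,M^{-j})\otimes T_{y_0}\bG .
\]

Put $s_\alpha=s(u_\alpha)$ and $y_\alpha=y(u_\alpha)$. An element of $J_l$ becomes a power series in $s_\alpha$ divisible by $s_\alpha^l$. Its coefficients are Laurent polynomials in $y_\alpha$, holomorphic in $t_\alpha$. Thus $t_\beta$ is a function of $t_\alpha$ modulo $s_\alpha$, and
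\[
s_\beta=s_\alpha\big(g_{\beta\alpha}+O(s_\alpha)\big),\qquad
y_\beta=y_\alpha+s_\alpha^j\,\bar\xi_{\beta\alpha}+O(s_\alpha^{j+1}).
\]
These formulas define a formal manifold along $C=\{s=0,\ y=y_0\}$, together with a morphism from it to $\PP^n$.

Take local coordinates $(z,z')$ centred at $y_0$ in which the leaves of $\bG$ are the level sets of $z'$. Both $z'_\alpha$ and $z'_\beta$ are complete systems of first integrals of the pull-back of $\cF$. So $z'_\beta$ is a function of $z'_\alpha$ alone. They agree for $s=0$, hence they are equal. Thus $\mathfrak{L}=\{z'=0\}$ is a formal manifold along $C$. It satisfies the hypotheses of Proposition \ref{criterion}, with $[\theta]=\Theta_j(y_0)$. We obtain $\mathfrak{V}\subset\mathfrak{L}$ of dimension $i+2$, with $i\geq1$. Its image in $\PP^n$ has an irreducible Zariski closure $Z$ of dimension at most $i+2$.

Fix a chart and a point $t=t_0$ of $C$. The rational function $t$ is not constant on $Z$, so near this point $Z\cap\{t=t_0\}$ has dimension at most $i+1$. Let $I\subset\CC[[u]]$ be its ideal. The terms of lowest weight of the elements of $I$ define an algebraic cone of the same dimension. It corresponds to an algebraic set $Z_0\subset\PP(\fP)$ of dimension at most $i$.

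An element of $I$ vanishes on $\mathfrak{V}\cap\{t=t_0\}$. Dividing by the appropriate power of $s$ and putting $s=0$, we see that its term of lowest weight vanishes on $\mathfrak{V}\cap\{t=t_0,\ s=0\}$. The latter is a smooth formal germ of dimension $i$ at $y_0$, contained in a leaf of $\bG$. It lies in $Z_0$, so it is a branch of an irreducible component of $Z_0$. That component has dimension $i\geq1$ and is tangent to $\bG$.

If $\bG$ has dimension one, then $i=1$ and $\mathfrak{V}=\mathfrak{L}$. The flows used to modify the charts are tangent to $\cF$, so they do not change $z'$. Hence, in the original convergent chart, the three-dimensional plaque $\{z'=0,\ s\neq0\}$ of $\cF$ lies in the threefold $Z$. As $y_0$ varies, these plaques fill an open subset of $\PP^n$. So the general leaf of $\cF$ is algebraic.
\end{proof}

\subsection{Algebraization}

\begin{prop}\label{algebraization}
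If there are formal charts on $Q'$ satisfying \eqref{glued}, then the conclusion of Theorem C holds.
\end{prop}

\begin{proof}
Let $s$ be a Laurent monomial of weight $1$, and put $\phi_i=u_i/s(u)^{p_i}$. By \eqref{glued}, $\phi_i$ does not depend on the chart. It is a quotient $a/b$ of two sections of a formal line bundle along $Q'$. The norm of $bT-a$ under $Q'\to Q$ is a polynomial in $T$ whose coefficients are sections of a formal line bundle along $Q$. Divide it by its leading coefficient. By Theorem \ref{hm} we get a polynomial over $K=\CC(\PP^n)$. At each $x\in Q$ its roots are the branches of $\phi_i$, and they lie in the fraction field of the complete local ring $\widehat{\cO}_{\PP^n,x}$.

Let $K'$ be the splitting field of this polynomial, and let $D\subset\PP^n$ be a prime divisor. Since $\dim Q\geq1$, there is a point $x\in D\cap Q$. A local equation of $D$ remains reduced in $\widehat{\cO}_{\PP^n,x}$. If $h$ is one of its irreducible factors, then $\ord_h$ restricts to $\ord_D$ on $K$ and takes integer values on $K'$. So the Galois extension $K'/K$ is unramified along every divisor. By purity of the branch locus and the simple connectedness of $\PP^n$, we get $K'=K$. As $Q'$ is connected, each $\phi_i$ is a rational function on $\PP^n$.

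With $D$ and $h$ as above, some $u_i$ is not divisible by $h$. Therefore
\[
\delta_D:=-\min_i\frac{\ord_D\phi_i}{p_i}=\ord_h s(u)
\]
is an integer. Let $\sigma$ be a homogeneous rational function on $\CC^{n+1}$ with divisor $\sum\delta_DD$, and let $m$ be its degree. Then the $f_i=\sigma^{p_i}\phi_i$ are non-zero homogeneous polynomials of degrees $mp_i$, without a common factor.

In an affine chart around $x\in Q$ we have $f=v\cdot u$, where $v=\sigma/s(u)$. Neither the $f_i$ nor the $u_i$ have a common factor in the factorial ring $\widehat{\cO}_{\PP^n,x}$. Hence $v$ is a unit. So the $f_i$ generate the ideal of $Q$ at each of its points, and $m\geq1$. By \eqref{scaling}, $f^*\omega$ defines $\cF$ formally at $x$, and hence everywhere.

Finally, the common zero set of $r\leq n-1$ homogeneous polynomials in $\PP^n$ is connected. Since $Q$ is open and closed in $\{f=0\}$, they coincide.
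\end{proof}

\begin{proof}[Proof of Theorem C]
Under either hypothesis, Proposition \ref{obstruction} shows that all the classes $\Theta_j$ vanish. So there are formal charts satisfying \eqref{glued}, and Proposition \ref{algebraization} applies.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{product}, Theorem D and the connectedness of $Q$, the submanifold $Q$ is a conical component of dimension $k-2$. Its type is the asymmetric cone defined by some $\omega_Y$, with $Y\in W(\fP,\lambda)$. The foliation $\bG$ has dimension one. If some $\Theta_j$ were not zero, Proposition \ref{obstruction} would give $k=3$ and an algebraic general leaf. So all the $\Theta_j$ vanish, and Proposition \ref{algebraization} provides $f$.
\end{proof}

Note that whenever $f$ defines a smooth complete intersection $Q$ of positive dimension, the form $f^*\omega_Y$ vanishes in codimension at least two near $Q$. Every hypersurface meets $Q$, so the same is true on all of $\PP^n$. This justifies the formula \eqref{degree}.

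\begin{proof}[Proof of Theorem B]
Let $\cF$ have a quasi-homogeneous component $Q$ of type $(\fP,\lambda)$. If $k=3$, assume that its general leaf is not algebraic. Let $\mathcal{C}$ be any irreducible component of $\mathscr{F}_k(d,n)$ containing $\cF$. A small ball in a resolution of $\mathcal{C}$ gives a holomorphic family $(\cF_\tau)$, with $\cF_0=\cF$, which is Zariski dense in $\mathcal{C}$.

Cover $Q$ by finitely many product charts $(t,u)$, and apply Theorem \ref{ln} (b) to the slices $t=\text{constant}$, with parameters $(t,\tau)$. For small $\tau$, each slice contains one quasi-homogeneous singularity of type $(\fP,\lambda)$. The Milnor number of the rotational there is $\prod(1+\lambda/p_i)$, as it is for $\tau=0$. So the rotational has no other zero nearby. By Lemma \ref{product}, the non-Kupka set of $\cF_\tau$ near $Q$ consists exactly of these points. Hence $\cF_\tau$ has a quasi-homogeneous component of type $(\fP,\lambda)$.

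By properness of the Chow varieties, the foliations with algebraic general leaf form a countable union of closed subsets of $\mathscr{F}_k(d,n)$. When $k=3$, none of these subsets contains $\cF$. In all cases, then, Theorem A applies to $\cF_\tau$ for very general small $\tau$. It gives $\cF_\tau\in\mathcal{P}(\fP,\lambda,m)$, where $m$ is determined by \eqref{degree}. This set is irreducible, being the image of an open subset of an affine space. Therefore
\[
\mathcal{C}=\overline{\mathcal{P}(\fP,\lambda,m)}.
\]

For the converse, apply this argument to a component $\mathcal{C}$ containing $\mathcal{P}(\fP,\lambda,m)$ and to a member $\cF$ of that set, chosen with non-algebraic general leaf if $k=3$.
\end{proof}

We end with two examples on the hypotheses.

\begin{example}\label{rnc}
Let $n\geq5$ be odd, and view $\PP^n$ as the space of unordered $n$-tuples of points of $\PP^1$. Let $\cF$ be the three-dimensional foliation by orbits of $\mathrm{PGL}(2,\CC)$. Let $Q$ be the rational normal curve, formed by the tuples supported at one point. In the chart of monic polynomials, translations identify $\cF$ with the product of a line and the foliation induced on the slice
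\[
\{T^n+a_2T^{n-2}+\cdots+a_n\}\simeq\CC^{n-1}.
\]
The foliation on the slice is generated by $S=\sum i\,a_i\,\partial/\partial a_i$ and by the polynomial field $Y$ of weight $1$ which moves the roots $\zeta_l$ according to
\[
\dot\zeta_l=\zeta_l^2-\frac1n\sum_{l'}\zeta_{l'}^2 .
\]
The divergence of $Y$ lies in $R_1=0$. At a zero of $Y$ all the $\zeta_l^2$ are equal and $\sum\zeta_l=0$. As $n$ is odd, all the roots vanish. So $Y\in W((2,\ldots,n),1)$.

By \eqref{rot} and homogeneity, $Q$ is a quasi-homogeneous component. It is not a complete intersection. Thus the transcendence hypotheses in Theorems A and C cannot be removed.
\end{example}

\begin{example}
Let $a\geq2$ and $b\geq4$, and let $\cF$ be the foliation by orbits of $\mathrm{PGL}(a+1,\CC)$ on the space of hypersurfaces of degree $b$ in $\PP^a$. Consider the slice $\{X_0^b+\sum_{i\geq2}X_0^{b-i}h_i\}$, where $h_i$ is a form of degree $i$ in $X_1,\ldots,X_a$ whose coefficients have weight $i$. As above, it shows that the Veronese variety is a conical component, of dimension $a$. It is not a complete intersection. Here $G$ contains the image of $\mathrm{GL}(a,\CC)$, so the cone is not asymmetric. Hence that hypothesis cannot be dropped from Theorem C, however large $\dim Q$ is.
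\end{example}

\end{document}
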